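\documentclass[12pt,reqno,a4paper]{amsart}

\title[A short proof of the Robin eigenvalue asymptotics]{A short proof of
  the asymptotics of Robin eigenvalues for a large parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
  Daners and Kennedy showed that on a bounded $C^1$ domain each eigenvalue
  of the Laplacian with boundary condition $\partial u/\partial\nu=\alpha u$
  is asymptotic to $-\alpha^2$ as $\alpha\to\infty$. We derive this from a
  single integration by parts and an explicit test function supported in a
  ball. The argument also covers continuous boundary weights, and its upper
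  bound holds on all bounded Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded domain with outer unit
normal $\nu$, and let $\alpha>0$. This note concerns the Robin problem
\begin{equation}
  \label{eq:robin}
  \begin{aligned}
    -\Delta u&=\lambda u &\quad&\text{in $\Omega$},\\
    \frac{\partial u}{\partial\nu}&=\alpha u &&\text{on $\partial\Omega$}.
  \end{aligned}
\end{equation}
For Lipschitz $\Omega$ its spectrum consists of eigenvalues
$\lambda_1(\alpha)\leq\lambda_2(\alpha)\leq\ldots\to\infty$, listed with
multiplicity. Their dependence on $\alpha$ is surveyed in \cite{bfk}. Our
purpose is to give a short and self-contained proof of the following theorem
of Daners and Kennedy \cite[Theorem~1.1]{dk}.

\begin{theorem}
  \label{th:main}
  If $\Omega\subset\R^N$, $N\geq2$, is a bounded $C^1$ domain, then for each
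  $n\geq1$
  \begin{equation}
    \label{eq:main}
    \lim_{\alpha\to\infty}\frac{\lambda_n(\alpha)}{-\alpha^2}=1.
  \end{equation}
\end{theorem}

The condition $N\geq2$, which is tacit in \cite{dk}, is necessary: an
interval has at most two negative eigenvalues. For these two, the proof
below applies as it stands.

The study of \eqref{eq:main} for $n=1$ goes back to Lacey, Ockendon and
Sabina \cite{los}. Lou and Zhu \cite{lz} settled that case for $C^1$ domains
by a blow-up argument, and Pankrashkin \cite{pan} later found a short proof
by refining the proof of the trace theorem in
\cite[Section~1.5]{grisvard}. For smoother domains, further terms in the
expansion of $\lambda_n$ are known (see for instance \cite{pp}), but they
are obtained in tubular coordinates, which a $C^1$ boundary need not have.

The simplest earlier proof of Theorem~\ref{th:main} that we know of is the
induction on $n$ in \cite{dk}, with \cite{pan} supplying the case $n=1$. In
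the inductive step, the exponential $e^{\alpha x\cdot d}$, $|d|=1$, is
projected onto the orthogonal complement of the preceding eigenfunctions,
and one has to find a direction $d$ for which little of it is lost. This
takes a geometric lemma on the caps cut from $\Omega$ by half-spaces, a
concentration estimate, and a pigeonhole argument along subsequences.

We need neither the induction nor any of these steps. We use instead the
function
\begin{displaymath}
  e^{\alpha(r-|x-p|)^+}-1,\qquad p\notin\overline\Omega,
\end{displaymath}
where $t^+:=\max\{t,0\}$. It vanishes outside the ball $B(p,r)$, so $n$
disjoint balls give $n$ orthogonal test functions at once. Its Rayleigh
quotient can be read off from one identity, and the same identity bounds
$\lambda_1$ from below.

Several ingredients are borrowed. Estimating an exponential test function by
the divergence theorem is an idea of Giorgi and Smits
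\cite[Theorem~2.3]{gs}, which is also the starting point of \cite{dk}.
Completing a square with a vector field and using test functions with
disjoint supports are standard devices. Our lower bound is in substance the
argument of \cite{pan}, and we include it to keep the proof complete. The
contribution of this note is the choice of test function and the resulting
proof of the upper bound.

\begin{remark}
  \label{rem:lipschitz}
  The upper bound does not use the $C^1$ hypothesis. We show that for every
  bounded Lipschitz domain and every $n\geq1$ there is a constant
  $C=C(\Omega,n)$ such that
  \begin{equation}
    \label{eq:upper}
    \lambda_n(\alpha)\leq-\alpha^2+C(\alpha+1)
    \qquad\text{for all $\alpha>0$.}
  \end{equation}
  The matching lower bound fails in this generality. Corners can make the
  limit in \eqref{eq:main} exceed one \cite{los,lp}, and the limit need not
  even exist \cite{dp}.
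\end{remark}

Since the balls may be placed anywhere along the boundary, we also obtain
the weighted version of Theorem~\ref{th:main}. For $n=1$ it is stated in
\cite[Remark~1.1]{lz}; for $n\geq2$ it was anticipated, but left open, in
\cite[Remark~1.2]{dk}.

\begin{proposition}
  \label{prop:weight}
  Let $\Omega$ be as in Theorem~\ref{th:main}, and let
  $b\in C(\partial\Omega)$ satisfy $M:=\max_{\partial\Omega}b>0$. Denote by
  $\lambda_n^b(\alpha)$ the eigenvalues of \eqref{eq:robin} with the
  boundary condition replaced by $\partial u/\partial\nu=\alpha bu$. Then
  for each $n\geq1$
  \begin{displaymath}
    \lim_{\alpha\to\infty}\frac{\lambda_n^b(\alpha)}{-\alpha^2}=M^2.
  \end{displaymath}
\end{proposition}

Section~\ref{sec:th} contains the proof of Theorem~\ref{th:main}, including
\eqref{eq:upper}. The few changes needed for Proposition~\ref{prop:weight}
are given in Section~\ref{sec:prop}.

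\section{Proof of Theorem~\ref{th:main}}
\label{sec:th}

In the two lemmas below $\Omega$ need only be bounded and Lipschitz. As
usual, this means that $\partial\Omega$ is locally the graph of a Lipschitz
function, with $\Omega$ lying on one side of it. We write $\|\cdot\|$ for
the norm of $L^2(\Omega)$ and
\begin{displaymath}
  a_\alpha(u):=\int_\Omega|\nabla u|^2\,dx
  -\alpha\int_{\partial\Omega}u^2\,d\sigma,\qquad u\in H^1(\Omega),
\end{displaymath}
for the quadratic form of \eqref{eq:robin}. We rely on two textbook facts.
One is the divergence theorem on $\Omega$ for products of two
$H^1$-functions \cite[Section~1.5]{grisvard}. The other is the min-max
principle \cite[Section~4.5]{davies},
\begin{equation}
  \label{eq:minmax}
  \lambda_n(\alpha)=\min_{\substack{V\subset H^1(\Omega)\\ \dim V=n}}\;
  \max_{0\neq u\in V}\frac{a_\alpha(u)}{\|u\|^2},
\end{equation}
where $V$ runs over linear subspaces. Both of our bounds come from the
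following way of writing $a_\alpha$.

\begin{lemma}
  \label{lemma:square}
  Let $F$ be a smooth vector field on a neighbourhood of $\overline\Omega$.
  Then for all $u\in H^1(\Omega)$
  \begin{equation}
    \label{eq:square}
    \begin{split}
      a_\alpha(u)&=\int_\Omega|\nabla u-\alpha uF|^2\,dx
      +\alpha\int_{\partial\Omega}(F\cdot\nu-1)u^2\,d\sigma\\
      &\qquad-\int_\Omega\bigl(\alpha^2|F|^2+\alpha\divergence F\bigr)u^2\,dx.
    \end{split}
  \end{equation}
\end{lemma}

\begin{proof}
  Integrate the pointwise identity
  \begin{displaymath}
    |\nabla u|^2=|\nabla u-\alpha uF|^2+\alpha\divergence(u^2F)
    -\bigl(\alpha^2|F|^2+\alpha\divergence F\bigr)u^2
  \end{displaymath}
  over $\Omega$, apply the divergence theorem to $u^2F$, and subtract
  $\alpha\int_{\partial\Omega}u^2\,d\sigma$.
\end{proof}

If $|F|=1$, then the boundary term in \eqref{eq:square} is nonpositive
whatever the shape of $\Omega$. An upper bound therefore only calls for a
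function $u$ with $\nabla u$ close to $\alpha uF$.

\begin{lemma}
  \label{lemma:test}
  Let $B=B(p,r)$ be an open ball which meets $\Omega$ and whose centre $p$
  is not in $\overline\Omega$. Set $\rho(x):=(r-|x-p|)^+$ and
  $u:=e^{\alpha\rho}-1$. Then $0\neq u\in H^1(\Omega)$, and for all
  $\alpha>0$
  \begin{equation}
    \label{eq:test}
    \frac{a_\alpha(u)}{\|u\|^2}\leq-\alpha^2
    +\frac{N-1}{\dist(p,\Omega)}\,\alpha+\frac{|\Omega|}{\|\rho\|^2}.
  \end{equation}
\end{lemma}

\begin{proof}
  The function $u$ is Lipschitz, and $\|u\|\geq\alpha\|\rho\|>0$ because
  $e^t-1\geq t$ and $B$ meets $\Omega$. The field $F(x):=(p-x)/|p-x|$ is
  smooth near $\overline\Omega$, with $|F|=1$ and
  $\divergence F=-(N-1)/|x-p|$. In $\Omega\cap B$ we have $\nabla\rho=F$,
  so that
  \begin{displaymath}
    \nabla u-\alpha uF=\alpha(u+1)F-\alpha uF=\alpha F,
  \end{displaymath}
  while $u$ and $\nabla u$ vanish almost everywhere in $\Omega\setminus B$.
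  As $F\cdot\nu\leq1$, \eqref{eq:square} gives
  \begin{displaymath}
    a_\alpha(u)\leq\alpha^2|\Omega|
    -\alpha^2\|u\|^2+\frac{N-1}{\dist(p,\Omega)}\,\alpha\|u\|^2.
  \end{displaymath}
  Now divide by $\|u\|^2$ and use $\|u\|\geq\alpha\|\rho\|$ in the first
  term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  \emph{Upper bound.} Since $N\geq2$, the boundary is infinite. Choose
  distinct points $z_1,\ldots,z_n\in\partial\Omega$ and $r>0$ such that the
  balls $B(z_j,2r)$ are disjoint, and then points
  $p_j\notin\overline\Omega$ with $|p_j-z_j|<r$. The ball $B(p_j,r)$
  contains $z_j$ and hence meets $\Omega$. Let $u_j$ be the function that
  Lemma~\ref{lemma:test} assigns to it. The balls do not depend on $\alpha$,
  so by \eqref{eq:test} there is a constant $C$ with
  \begin{equation}
    \label{eq:span}
    a_\alpha(u)\leq\bigl(-\alpha^2+C(\alpha+1)\bigr)\|u\|^2
  \end{equation}
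  for $u=u_1,\ldots,u_n$ and all $\alpha>0$. Each $u_j$ is supported in
  $B(z_j,2r)$, so the supports are disjoint. Therefore the $u_j$ span a
  space of dimension $n$, on the whole of which \eqref{eq:span} holds. By
  \eqref{eq:minmax} this proves \eqref{eq:upper}.

  \emph{Lower bound.} Fix $\varepsilon>0$. Since $\Omega$ is $C^1$, the
  normal $\nu$ is continuous. We may therefore cover $\partial\Omega$ by
  finitely many open balls $D_k$, with centres $y_k\in\partial\Omega$, such
  that $(1+\varepsilon)\,\nu(y_k)\cdot\nu\geq1$ on $D_k\cap\partial\Omega$.
  Take nonnegative $\chi_k\in C_c^\infty(D_k)$ with $\sum_k\chi_k\leq1$ on
  $\R^N$ and $\sum_k\chi_k=1$ on $\partial\Omega$. The field
  $F:=(1+\varepsilon)\sum_k\chi_k\,\nu(y_k)$ satisfies
  $|F|\leq1+\varepsilon$ everywhere and $F\cdot\nu\geq1$ on
  $\partial\Omega$. The first two terms on the right of \eqref{eq:square}
  are then nonnegative for every $u\in H^1(\Omega)$, and \eqref{eq:minmax}
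  yields
  \begin{equation}
    \label{eq:lower}
    \lambda_n(\alpha)\geq-(1+\varepsilon)^2\alpha^2
    -\alpha\|\divergence F\|_{L^\infty(\Omega)}.
  \end{equation}
  As $F$ is independent of $\alpha$, we obtain \eqref{eq:main} on dividing
  \eqref{eq:upper} and \eqref{eq:lower} by $-\alpha^2$ and letting first
  $\alpha\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:weight}}
\label{sec:prop}

The eigenvalues $\lambda_n^b(\alpha)$ are given by \eqref{eq:minmax} with
$a_\alpha$ replaced by
\begin{displaymath}
  a_\alpha^b(u):=\int_\Omega|\nabla u|^2\,dx
  -\alpha\int_{\partial\Omega}bu^2\,d\sigma.
\end{displaymath}
We compare this form with unweighted ones, globally for the lower bound and
near a maximum of $b$ for the upper bound.

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
  Let $0<m<M$. The set $\{b>m\}$ is nonempty and relatively open in
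  $\partial\Omega$, hence infinite. In the proof of the upper bound we may
  thus choose the points $z_j$ in this set, and $r$ so small that $b>m$ on
  each $B(z_j,2r)\cap\partial\Omega$. Form the functions $u_j$ with the
  parameter $m\alpha$ in place of $\alpha$. On their span we have
  $a_\alpha^b\leq a_{m\alpha}$, while $a_\alpha^b\geq a_{M\alpha}$ on all of
  $H^1(\Omega)$. By \eqref{eq:span} and the min-max principle,
  \begin{displaymath}
    \lambda_n(M\alpha)\leq\lambda_n^b(\alpha)
    \leq-m^2\alpha^2+C(m\alpha+1),
  \end{displaymath}
  where $C$ does not depend on $\alpha$. Divide by $-\alpha^2$, let
  $\alpha\to\infty$ using Theorem~\ref{th:main}, and finally let $m\to M$.
\end{proof}

\end{document}
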